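# A short proof of the Chen–Lang–Xiang theorems on Atiyah classes of strongly homotopy Lie pairs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Lang and Xiang attach an Atiyah class to a pair of $L_\infty[1]$-algebras $A\subset L$ and an $A$-module. They prove that it is canonical, that it induces Lie algebra and module structures on cohomology, and that it is gauge invariant. We give short, self-contained proofs of all three statements. The Lie-theoretic statement reduces to the identity $\nabla^2m=\nabla(\nabla m)$, which shows that the induced bracket and action are zero. We also recover the finer Lie identities that hold on cochains up to $\mathcal O(A)$-linear homotopy.

## 1. The theorem

We use the setting of [CLX]. The field $k$ has characteristic zero, vector spaces are $\mathbb Z$-graded, and the Koszul sign rule applies.

**Pairs.** Let $L$ be a finite-dimensional $L_\infty[1]$-algebra with brackets $\lambda_n$, $n\ge0$. Equivalently, the power series algebra $S=\mathcal O(L)=\widehat{\operatorname{Sym}}(L^\vee)$ has a square-zero derivation $Q$ of degree one, given by

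$$
\langle Q\xi,\,u_1\cdots u_n\rangle=(-1)^{|\xi|+n}\langle\xi,\lambda_n(u_1,\dots,u_n)\rangle,\qquad \xi\in L^\vee. \tag{1}
$$

Let $A\subset L$ be a subalgebra. In particular $\lambda_0\in A$; we do not assume $\lambda_0=0$. Put

$$
R=\mathcal O(A),\qquad I=\ker(S\to R),\qquad B=L/A,\qquad B^\vee=A^\perp\subset L^\vee .
$$

Since $A$ is a subalgebra, $Q$ preserves $I$ and induces the differential $Q_A$ of $R$.

**Modules.** An $A$-module is a graded space $V$ with a square-zero operator $\partial=Q_A+D$ on $C(V)=R\otimes V$, where $D\in R\otimes\operatorname{End}V$ has degree one. Its cohomology is $H^\bullet(A,V)$. If $V$ is infinite-dimensional, $R\otimes V$ and $S\otimes V$ mean power series with coefficients in $V$. Duals, tensor products and Hom spaces carry the usual differentials.

The quotient $B$ is an $A$-module through the brackets of $L$. Explicitly, the differential of its dual is

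$$
\langle\partial\xi,\,a_1\cdots a_{n-1}\otimes(l+A)\rangle=(-1)^{|\xi|+n}\langle\xi,\lambda_n(a_1,\dots,a_{n-1},l)\rangle,\qquad \xi\in B^\vee. \tag{2}
$$

**The Atiyah cocycle.** A *connection extending* an $A$-module $E$ is an operator $\nabla=Q+\widetilde D$ on $S\otimes E$, where $\widetilde D\in S\otimes\operatorname{End}E$ is a degree-one lift of $D$. Such lifts exist because $S\to R$ is onto. The curvature $\nabla^2=Q(\widetilde D)+\widetilde D^2$ is $S$-linear. Its coefficients lie in $I$, because $\partial^2=0$.

Let $J:S\to R\otimes L^\vee$ be the de Rham differential followed by restriction of coefficients to $A$. It is the transpose of the multiplication $\operatorname{Sym}(A)\otimes L\to\operatorname{Sym}(L)$, and it sends $I$ into $R\otimes B^\vee$. Define

$$
\alpha_\nabla=(J\otimes1)(\nabla^2)\in C(B^\vee\otimes\operatorname{End}E).
$$

Regard this degree-two element also as an $R$-linear map $C(E)\to C(B^\vee\otimes E)$. Writing $\iota_x$ for contraction with the first factor $B^\vee$, the *Atiyah operation* is

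$$
x\cdot r=\iota_x\alpha_\nabla(r),\qquad x\in C(B),\quad r\in C(E).
$$

Replacing $B$ by $B[-2]$ gives this operation degree zero and changes no signs.

**Deformations.** Let $\hbar^2=0$. An *$A$-compatible deformation* is a square-zero, degree-one derivation $Q'=Q+\hbar Q_+$ of $S[\hbar]$ that induces $Q_A$ on $R[\hbar]$ and satisfies $J(Q'\xi)=\partial\xi$ for $\xi\in B^\vee$. Its Atiyah cocycles are defined as above, over $k[\hbar]$.

Two such deformations $Q_1,Q_2$ are *gauge equivalent* if $\sigma Q_1=Q_2\sigma$ for an algebra automorphism $\sigma=1+\hbar\lambda$ of $S[\hbar]$ that induces the identity on $R[\hbar]$ and fixes $\mathcal O(B)[\hbar]$ pointwise.

**Theorem 1.** *Let $E$ be any $A$-module.*

**(A)** *The element $\alpha_\nabla$ is a cocycle. Its class $[\alpha^E]\in H^2(A,B^\vee\otimes\operatorname{End}E)$ is independent of $\nabla$. In particular, there is a canonical class $[\alpha^B]\in H^2(A,\operatorname{Hom}(B\otimes B,B))$.*

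**(B)** *The Atiyah operations make $H^\bullet(A,B[-2])$ a graded Lie algebra and $H^\bullet(A,E)$ a module over it. More precisely, the bracket and the action are zero.*

**(C)** *Gauge equivalent $A$-compatible deformations have the same Atiyah class in $H^2(A,B^\vee\otimes\operatorname{End}E)[\hbar]$.*

These are Theorems A, B and C of [CLX], with the last sentence of (B) added.

## 2. Previous proofs and what is new

**The original proof.** To prove (B), [CLX, §3] chooses a splitting $L=A\oplus B$, decomposes $Q$, and extracts a derivation $\delta:R\to R\otimes B^\vee$. A comparison lemma identifies the Atiyah operator with $[\delta,\partial]$. Tensor rules and two homotopy computations then give skew-symmetry and the Jacobi identity. Statement (C) is proved in [CLX, §4] by expanding the gauge equation in components and constructing a primitive.

**The shortest known route.** The vanishing in (B) is a known phenomenon.

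- Kapranov proved it for complex manifolds [K, Proposition 2.3.2].
- Bandiera proved that Kapranov's $L_\infty$-algebra of a Kähler manifold is homotopy abelian over the ground field [Ba]. Bandiera, Seol, Stiénon and Xu proved the same for dg Lie algebroids and Lie algebroid pairs [BSSX].
- Chen, Liu and Xiang treat Atiyah cocycles associated with any dg derivation $\delta$. They observe that the resulting homotopy Leibniz algebra is trivial over the ground field [CLiuX].

The shortest proof of (B) that I can assemble from these sources has four steps. One splits the pair to construct $\delta$, checks that $\delta$ is compatible with the differentials, proves the comparison lemma of [CLX], and deduces vanishing from the commutator formula.

**What is new.** The contribution is the proof, and I claim no priority for the vanishing phenomenon.

1. Statement (B) follows directly from the definition of curvature, by the single line (4) below. The decomposition of $Q$, the derivation $\delta$, its compatibility check and the comparison lemma are all removed. No homotopy operator replaces them: the argument works even in settings where none exists (Remark 1).
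2. Statement (C) follows by conjugating the connection. The two cocycles are then equal, so there is no primitive to construct.

For (A) we read the curvature modulo $I^2$. This viewpoint is standard. It underlies Eisenbud's operators [Ei] and the Atiyah class of a curved dg pair used by Bandiera, Lepri and Manetti [BLM]. No result from any of the cited papers is assumed in the proofs.

## 3. Proof of Theorem 1

### Reduction modulo $I^2$

The ideal $I$ is generated by a basis of $B^\vee$, and $I^n$ consists of the series of order at least $n$ in those variables. Multiplication therefore identifies

$$
R\otimes\operatorname{Sym}^nB^\vee=I^n/I^{n+1}.
$$

For $f\in S$ and $\xi\in B^\vee$, the product rule gives $J(f\xi)=f|_A\otimes\xi$, since $\xi|_A=0$. Thus **on $I$, the map $J$ is reduction modulo $I^2$.**

Formulas (1) and (2) say that $J(Q\xi)=\partial\xi$ for $\xi\in B^\vee$. By the Leibniz rule, $Q$ therefore induces $\partial$ on $I/I^2=C(B^\vee)$.

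Now let $\nabla$ extend any $A$-module $V$, and put $M=S\otimes V$. For $m\in IM$, write $\overline m$ for its class in

$$
IM/I^2M=(I/I^2)\otimes_RC(V)=C(B^\vee\otimes V).
$$

The rule $\nabla(fv)=Q(f)v+(-1)^{|f|}f\nabla v$ shows that $\nabla$ preserves $IM$ and $I^2M$. For $f\in I$, this rule reduces modulo $I^2M$ to the definition of the tensor product differential. Hence

$$
\overline{\nabla m}=\partial\,\overline m\qquad(m\in IM). \tag{3}
$$

In this notation, $\alpha_\nabla=\overline{\nabla^2}$.

### Proof of (A)

The connection $[\nabla,-]$ extends the module $\operatorname{End}E$. Applying (3) to it gives

$$
\partial\alpha_\nabla=\overline{[\nabla,\nabla^2]}=0 .
$$

Any other extension is $\nabla+\varphi$, where $\varphi$ has coefficients in $I$. Then $\varphi^2$ has coefficients in $I^2$, so

$$
\alpha_{\nabla+\varphi}-\alpha_\nabla=\overline{[\nabla,\varphi]+\varphi^2}=\partial\overline\varphi .\qquad\square
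$$

### Proof of (B)

Let $r\in C(E)$ be a cocycle and let $m\in M=S\otimes E$ be any lift of it. Since $\partial r=0$, we have $\nabla m\in IM$. So (3) applies to $\nabla m$:

$$
\boxed{\ \alpha_\nabla(r)=\overline{\nabla(\nabla m)}=\partial\,\overline{\nabla m}\ } \tag{4}
$$

Contraction is a chain map. Thus, for every cocycle $x\in C(B)$,

$$
x\cdot r=(-1)^{|x|}\,\partial\bigl(\iota_x\overline{\nabla m}\bigr).
$$

The action on $H^\bullet(A,E)$ is therefore zero. Taking $E=B[-2]$ shows that the bracket is zero as well. The Lie algebra and module axioms follow. $\square$

### Proof of (C)

The definition of $A$-compatibility supplies exactly the two properties of $Q$ used to derive (3). So (3) and (A) hold over $k[\hbar]$ for both $Q_1$ and $Q_2$, with the same undeformed differential $\partial$.

Let $\nabla_1$ be a $Q_1$-connection extending $E[\hbar]$. Since $\sigma$ is the identity modulo $I[\hbar]$, the operator $\nabla_2=\sigma\nabla_1\sigma^{-1}$ is a $Q_2$-connection extending $E[\hbar]$. Its curvature is obtained by applying $\sigma$ to the coefficients of $\nabla_1^2$.

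But $\sigma$ is also the identity on $(I/I^2)[\hbar]$, because

$$
\sigma(f\xi)-f\xi=(\sigma f-f)\,\xi\in I^2[\hbar]\qquad(f\in S[\hbar],\ \xi\in B^\vee).
$$

Hence $\alpha_{\nabla_2}=\alpha_{\nabla_1}$. $\square$

This completes the proof of Theorem 1.

## 4. The identities on cochains

The proof in [CLX] gives more than statement (B): the Lie identities hold up to *$R$-linear* homotopy. This does not follow from vanishing on $H^\bullet(A,E)$ alone. We prove it too, so that nothing is lost by taking the shorter route.

**Theorem 2.** *Let $x,y\in C(B)$ and $r\in C(E)$ denote homogeneous elements.*

1. *For every $R$-linear chain map $f:C(V)\to C(W)$ of even degree, the map $x\otimes v\mapsto x\cdot f(v)-f(x\cdot v)$ is $R$-linearly null-homotopic.*
2. *The following map is $R$-linearly null-homotopic:*
$$
x\otimes y\otimes r\longmapsto x\cdot(y\cdot r)-(x\cdot y)\cdot r-(-1)^{|x||y|}\,y\cdot(x\cdot r).
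$$
3. *For a suitable connection extending $B$, the identity $x\cdot y=-(-1)^{|x||y|}\,y\cdot x$ holds exactly. For every other extension it holds up to $R$-linear homotopy.*

We use two familiar ideas. The Jacobi identity is naturality of the Atiyah class with respect to itself (compare [RW] and [CLX, §3.2]). Skew-symmetry comes from a torsion-free connection (compare [K, Proposition 2.1.1]).

*Proof.* Give tensor products and Hom spaces the induced connections. Their curvatures are $\nabla^2\otimes1+1\otimes\nabla^2$ and $f\mapsto\nabla^2f-f\nabla^2$, since the mixed terms cancel. Reducing modulo $I^2$ and contracting with $x$ gives

$$
\begin{aligned}
x\cdot(v\otimes w)&=(x\cdot v)\otimes w+(-1)^{|x||v|}\,v\otimes(x\cdot w),\\
(x\cdot f)(v)&=x\cdot f(v)-(-1)^{|x||f|}f(x\cdot v).
\end{aligned} \tag{5}
$$

*Part 1.* Apply (4) to the cocycle $f\in C(\operatorname{Hom}(V,W))$. It says that $\alpha_\nabla(f)$ is a coboundary in

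$$
C(B^\vee\otimes\operatorname{Hom}(V,W))=\operatorname{Hom}_R\bigl(C(B\otimes V),C(W)\bigr).
$$

By (5), $\alpha_\nabla(f)$ is the map in the statement.

*Part 2.* By (A), the action $f(y\otimes r)=y\cdot r$ is a chain map $C(B\otimes E)\to C(E)$ of degree two. Apply Part 1 to it and expand $x\cdot(y\otimes r)$ by (5).

*Part 3.* The multiplication map $\mu:S\otimes B^\vee\to I$ is onto. For each vector $\xi$ in a homogeneous basis of $B^\vee$, choose $\nabla\xi$ of degree $|\xi|+1$ with $\mu(\nabla\xi)=Q\xi$. Extend $\nabla$ by the Leibniz rule. Then

$$
\mu\nabla=Q\mu .
$$

Reducing this equation modulo $I^2$ shows that $\nabla$ extends the module $B^\vee$.

It also gives $\mu\nabla^2=Q^2\mu=0$. Modulo $I^3$, this says that $\alpha_\nabla(\xi)$ lies in the kernel of the multiplication

$$
R\otimes B^\vee\otimes B^\vee\longrightarrow R\otimes\operatorname{Sym}^2B^\vee=I^2/I^3 .
$$

That kernel consists of the graded skew-symmetric tensors. With $\varepsilon=(-1)^{|x||y|}$, we obtain

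$$
\langle y,x\cdot\xi\rangle=-\varepsilon\langle x,y\cdot\xi\rangle .
$$

Give $B$ the dual connection. By (5), $\langle x\cdot y,\xi\rangle=-\varepsilon\langle y,x\cdot\xi\rangle$, and likewise with $x$ and $y$ exchanged. Therefore

$$
\langle x\cdot y,\xi\rangle=\langle x,y\cdot\xi\rangle=-\varepsilon\langle y\cdot x,\xi\rangle
$$

for all $\xi$. The assertion for other connections follows from (A). $\square$

Thus $C(B)[-2]$ is a Lie algebra object in the homotopy category of dg $R$-modules. Each $C(E)$ is a module over it, naturally in $E$.

Since $R$-linear homotopies survive extension of scalars, we also get a version with coefficients. For every commutative dg $R$-algebra $T$, the space $H^\bullet(T\otimes_RC(B))[-2]$ is a graded Lie algebra acting on $H^\bullet(T\otimes_RC(E))$.

## 5. Two remarks

**Remark 1. Equation (4) needs less than the formula $\alpha=[\delta,\partial]$.** It uses only that $\nabla$ preserves the $I$-adic filtration and that $\nabla^2$ raises it by one.

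For example, take $S=\mathbb Z$, $Q=0$, $I=(4)$, and

$$
(M,\nabla)=\bigl(\mathbb Z\xrightarrow{\,2\,}\mathbb Z\xrightarrow{\,2\,}\mathbb Z\bigr).
$$

Both $M/IM$ and $IM/I^2M$ are the complex $\mathbb Z/4\xrightarrow{2}\mathbb Z/4\xrightarrow{2}\mathbb Z/4$. The map induced by $\nabla^2$ is the identity from the first term to the last. It has no additive null-homotopy, since every map $\partial h\pm h\partial$ is divisible by $2$. Equation (4) still shows that it is zero on cohomology.

**Remark 2. The Atiyah class itself need not vanish.** The example at the end of [CLX, §3.2] has $[\alpha^B]\ne0$ and displays the formula $[b,b]=a_1^\vee\otimes b$. This is an identity of cochains. In that example $\partial b=\pm a_0^\vee\otimes b\neq0$, so $b$ defines no cohomology class and there is no conflict with (B).
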